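\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem*{FS}{Finiteness Principle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Community Standards in Several Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
I study the aggregation of convex standards of conduct in $d$ dimensions. A rule must be responsive and must follow any winning coalition whose members agree. By Helly's theorem, such a rule exists when the Nakamura number exceeds $d+1$. I show that a continuous one exists if and only if the Nakamura number exceeds $2^d$, and that it can then be made Lipschitz with a constant that depends only on $d$. A community of $n$ can therefore overrule $t$ dissenters in a continuous way exactly when $n>2^dt$. Below this threshold, I determine the least error of an $L$-Lipschitz rule up to a constant factor. The same threshold governs continuous selection from the core of a spatial voting game, and continuous selection of centerpoints.
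\end{abstract}

\section{Introduction}

When a court asks whether conduct was reasonable, it appeals to the standard of a community whose members disagree. One expects two things of that standard. It should not be set by a few eccentrics, and it should not jump when opinions barely move.

\citet{}%
Miller (2025) shows how to meet both demands when conduct varies along a line. Individual standards are intervals, and his \textit{endpoint rules} discard the most extreme cutoffs on each side. These rules are continuous, and they can overrule any group smaller than half of the community. He closes by asking what can be done when conduct has several dimensions, such as a driver's speed and a driver's training, so that standards are convex sets.

I determine exactly which groups can be overruled in that setting. Suppose that the rule is \textit{responsive}, so that wider individual standards never narrow the community standard. Suppose also that whenever all but $t$ of the $n$ agents hold the same standard, the community adopts it. Helly's theorem shows that these two requirements are compatible in $\R^d$ when $n>(d+1)t$. One might expect continuity to cost little more. It costs a great deal: the correct condition is
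\[ n>2^dt. \]
The two conditions coincide only on the line. With ten dimensions, the first lets a community overrule about nine percent of its members. The second lets it overrule fewer than one in a thousand.

An example with $d=2$, $n=4$, and $t=1$ shows the source of the difficulty. The requirements confine the community standard to the convex hull of any three individual standards. Let agents 1 and 2 permit only the point $(-1,0)$, and let agents 3 and 4 permit only $(1,0)$. If the first pair moves slightly apart, to $(-1,\delta)$ and $(-1,-\delta)$, then the hulls of $\{1,3,4\}$ and $\{2,3,4\}$ meet only at $(1,0)$, and this must be the outcome. If the second pair moves apart instead, the outcome must be $(-1,0)$. An arbitrarily small disagreement on a new issue thus settles a large disagreement on an old one. I show that every added dimension allows this argument to be repeated, each time halving the size of a group that can pull the outcome away from everyone else.

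I also show that there is no other obstacle. When $n>2^dt$, there is a rule that is anonymous, is independent of the choice of origin, units, and axes, and is Lipschitz with a constant that depends only on $d$. The sensitivity of this rule to any one agent is of order $1/(n-2^dt)$, which is the best possible. These results hold for every family of winning coalitions, with the Nakamura number in place of $n/t$.

\subsection{The price of stability}

A community may wish to overrule larger groups than this bound allows. It must then accept either instability or some error in following its winning coalitions. The second main result measures the tradeoff. The least error of an $L$-Lipschitz rule is of order $L^{-k}$, where $k$ is an integer that I compute from the dimension and the Nakamura number. As the required supermajority grows, $k$ passes through the values $0,1,\dots,d-1$, and the error can then be eliminated. The proof rests on a new Helly-type theorem for approximate Lipschitz selections.

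\subsection{Other literature}

The closest work on community standards is Miller (2025). Yu (2026) characterizes strategyproof rules in a related model. Both papers treat intervals.

The bound $d+1$ is classical in spatial voting. Greenberg (1979), Schofield (1984), and Strnad (1985) relate the existence of a core to the dimension and to the number introduced by Nakamura (1979). Saari (1997) studies generic existence. I ask whether a core point can be chosen continuously. Continuity is also the subject of Chichilnisky (1980), where the obstruction comes from the topology of the space of preferences. The spaces used here are contractible, and the obstruction is of a different kind.

The existence half of Theorem~\ref{main} is an application of the finiteness principle of Fefferman and Shvartsman (2018), a deep result that I use without reproving. Their number $2^d$ is known to be optimal for general Lipschitz selection problems (Shvartsman, 2002). I show that the voting problem attains this worst case, even when only continuity is required. Theorem~\ref{approx} supplies the finiteness numbers that lie between Helly's and theirs.

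Mulzer and Werner (2013) compute a point of depth $\lceil n/2^d\rceil$ by taking medians one dimension at a time. My halving argument can be read as a converse to their construction. Proposition~\ref{explicit} combines their construction with the idea of averaging over directions, which is due to Durocher and Kirkpatrick (2009). Proposition~\ref{affine} uses an observation of Gardner, Hug, and Weil (2013), that a continuous operation on convex sets that commutes with invertible linear maps also commutes with projections.

\section{Continuous Rules}

Fix a dimension $d\geq1$ and a set of agents $N=\{1,\dots,n\}$. A \textit{standard} is a non-empty compact convex subset of $\R^d$, and $\Sigma$ is the set of standards. I write $B$ for the closed unit ball and $\Delta$ for the Hausdorff distance. A \textit{rule} is a map $f:\Sigma^N\to\Sigma$. For a profile $S$ and $A\subseteq N$, let $\conv S_A$ be the convex hull of $\bigcup_{i\in A}S_i$. A list of points $x\in(\R^d)^N$ is treated as a profile of singletons.

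Let $\W$ be a non-empty family of non-empty subsets of $N$, the \textit{winning coalitions}. Its \textit{Nakamura number} $\nu$ is the least number of winning coalitions with empty intersection. If some agent belongs to every winning coalition, then $\nu=\infty$. Define
\[ m=\min\{|A_1\cap\dots\cap A_{2^d}|:A_1,\dots,A_{2^d}\in\W\}, \]
so that $m\geq1$ if and only if $\nu>2^d$. The leading example is the \textit{quota game} $\W_t=\{A:|A|\geq n-t\}$, where $0\leq t<n$. In this game, $\nu$ exceeds a positive integer $P$ if and only if $n>Pt$, and $m=\max\{n-2^dt,0\}$.

There are three basic axioms. The first is taken from Miller (2025).

\begin{description}
\item[Responsiveness:] If $S_i\subseteq T_i$ for every $i$, then $f(S)\subseteq f(T)$.
\item[Decisiveness:] If $A\in\W$ and $S_i=K$ for every $i\in A$, then $f(S)=K$.
\item[Continuity:] The map $f$ is continuous with respect to $\Delta$.
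\end{description}

Enlarging the standards of the members of $A$ to their common hull shows that a responsive and decisive rule satisfies
\begin{equation}\label{hull}
f(S)\subseteq\conv S_A\quad\text{for every }A\in\W.
\end{equation}
If $\nu>d+1$, then Helly's theorem shows that $D(S)=\bigcap_{A\in\W}\conv S_A$ is non-empty, and $D$ is a responsive and decisive rule. If $\nu\leq d+1$, one can place the agents at the vertices of a simplex so that each facet contains a winning coalition, and then \eqref{hull} cannot hold. This is the classical bound.

The remaining axioms strengthen the positive result. For $p\in\{1,\dots,n\}$, let $\rho_p(S,T)$ be the average of the $p$ largest of the numbers $\Delta(S_i,T_i)$. This is a metric on profiles, and $\rho_p\leq\rho_1$.

\begin{description}
\item[$(\lambda,p)$-stability:] For all profiles $S$ and $T$, $\Delta(f(S),f(T))\leq\lambda\rho_p(S,T)$.
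\item[Anonymity:] The outcome is unchanged by every permutation of the agents that preserves $\W$. (In a quota game, every permutation does so.)
\item[Euclidean neutrality:] For every similarity $\sigma$ of $\R^d$, $f(\sigma S_1,\dots,\sigma S_n)=\sigma f(S)$.
\end{description}

The \textit{sensitivity} of a rule is the least $\eta\in[0,\infty]$ such that $\Delta(f(S),f(S_i',S_{-i}))\leq\eta\,\Delta(S_i,S_i')$ whenever one agent changes her standard. A $(\lambda,p)$-stable rule has sensitivity at most $\lambda/p$.

\begin{thm}\label{main}
A rule that satisfies responsiveness, decisiveness, and continuity exists if and only if $\nu>2^d$. When $\nu>2^d$:
\begin{enumerate}
\item[(a)] some rule satisfies responsiveness, decisiveness, anonymity, Euclidean neutrality, and $(\gamma,m)$-stability, where $\gamma$ depends only on $d$;
\item[(b)] every responsive and decisive rule has sensitivity at least $1/m$.
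\end{enumerate}
\end{thm}

All proofs are in the appendix. I make three observations about the theorem.

First, the proof identifies a canonical rule. For $\lambda\geq\gamma$ and $p\leq m$, there is a \textit{most tolerant} rule among those that are responsive, decisive, and $(\lambda,p)$-stable: it permits whatever any of them permits. This rule is automatically anonymous and neutral. When $d=1$, $p=1$, and $\W=\W_t$, it equals $D$, which runs from the $(t+1)$-th lowest lower endpoint to the $(t+1)$-th highest upper endpoint. The canonical rules thus extend Miller's symmetric endpoint rules to every dimension.

Second, Miller's standards are open, whereas mine may be points or segments. Call a standard \textit{full} if it has non-empty interior. Full standards correspond to non-empty bounded open convex sets.

\begin{cor}\label{open}
Restrict individual and community standards to be full. A responsive and decisive rule that is uniformly continuous on bounded sets of profiles exists if and only if $\nu>2^d$.
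\end{cor}

Uniformity matters here. When $\nu>d+1$, the rule $D$ is continuous on full standards.\footnote{If every $S_i$ contains a ball of radius $r$, then $D(S)$ contains a ball $z+rB$, where $z$ is any point that $D$ assigns to the centers. If $\rho_1(S,T)\leq\delta<r$ and $y\in D(S)$, the ball of radius $\delta$ around $(1-\delta/r)y+(\delta/r)z$ lies in every $\conv S_A$, so its center lies in every $\conv T_A$. The same argument applies with $S$ and $T$ exchanged.} The corollary shows that, for $\nu\leq2^d$, neither $D$ nor any other responsive and decisive rule can remain stable as standards become narrow.

Third, Miller's neutrality axioms cover all relabelings that preserve betweenness. For $d\geq2$ these are the invertible affine maps, so let \textit{affine neutrality} require $f$ to commute with all of them. No supermajority is large enough for this stronger axiom.

\begin{prop}\label{affine}
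Let $d\geq2$. A rule that satisfies responsiveness, decisiveness, continuity, and affine neutrality exists if and only if some agent belongs to every winning coalition.
\end{prop}

\section{Approximate Decisiveness}

I now turn to games with $\nu\leq2^d$. To fix a scale, let individual standards be subsets of $B$. The \textit{error} of a rule is the supremum of $\Delta(f(S),K)$ over profiles at which the members of some winning coalition all hold a standard $K$. Let $\mathcal E(L)$ be the infimum of the errors of responsive, $(L,1)$-stable rules on this domain.

For integers $k,e\geq0$, define
\[ P_k(e)=\max\{(j_1+1)\cdots(j_k+1):j_1,\dots,j_k\in\{0,1,2,\dots\},\ j_1+\dots+j_k\leq e\}, \]
with $P_0(e)=1$. Replacing a pair of parts $(0,j)$ by $(1,j-1)$ raises the product when $j\geq2$. It follows that, for $1\leq k\leq d$, the maximum defining $P_k(d)$ is attained with all parts positive, and that
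\[ 1=P_0(d)<P_1(d)=d+1<P_2(d)<\dots<P_d(d)=2^d. \]

\begin{thm}\label{rate}
Let $\nu\leq2^d$, and let $k\in\{0,\dots,d-1\}$ satisfy $P_k(d)<\nu\leq P_{k+1}(d)$. There is a constant $C$, depending only on $d$, such that for all $L\geq1$,
\[ C^{-1}L^{-k}\leq\mathcal E(L)\leq CL^{-k}. \]
\end{thm}

For quota games in three dimensions, Theorems~\ref{main} and~\ref{rate} give the following picture.
\[
\begin{array}{l|cccc}
\text{share overruled, }t/n & [\frac14,1) & [\frac16,\frac14) & [\frac18,\frac16) & [0,\frac18)\\[2pt]\hline
\text{order of }\mathcal E(L) & 1 & L^{-1} & L^{-2} & 0\text{ for }L\geq\gamma
\end{array}
\]

The upper bound comes from a statement that does not involve voting. A \textit{selection} of a set-valued map $\Gamma$ is a function $c$ with $c(a)\in\Gamma(a)$ for all $a$.

\begin{thm}\label{approx}
Let $1\leq k\leq d$, let $(X,\rho)$ be a pseudometric space, and let $\Gamma$ assign a non-empty compact convex subset of $B$ to each point of $X$. Suppose that the restriction of $\Gamma$ to any set of at most $P_k(d)$ points has a $1$-Lipschitz selection. Then for every $L\geq1$ there is a $CL$-Lipschitz map $c:X\to\R^d$ with $\dist(c(a),\Gamma(a))\leq CL^{-k}$ for all $a\in X$. The constant $C$ depends only on $d$.
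\end{thm}

The number $P_k(d)$ cannot be lowered. A smaller number would contradict the lower bound of Theorem~\ref{rate} for the quota game with $n=P_k(d)$ and $t=1$.

\section{Other applications}

\subsection{Spatial voting and centerpoints}

Let each agent have an ideal point $x_i\in\R^d$ and prefer nearer points to farther ones. The \textit{core} is the set of points to which no winning coalition unanimously prefers another point. It equals $D(x)=\bigcap_{A\in\W}\conv x_A$. For the quota game $\W_t$, it is the set of points of \textit{depth} at least $t+1$, where the depth of $y$ is the least number of ideal points in a closed halfspace containing $y$.

\begin{cor}\label{core}
There is a continuous map $c:(\R^d)^N\to\R^d$ that always selects a core point if and only if $\nu>2^d$. In that case $c$ can be taken to be $\gamma$-Lipschitz with respect to $\rho_m$. In particular, the largest depth that a continuous function of $n$ points in $\R^d$ can guarantee is $\lceil n/2^d\rceil$.
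\end{cor}

Without continuity, the centerpoint theorem of Rado (1946) guarantees depth $\lceil n/(d+1)\rceil$. In distributed computing, the core of $\W_t$ is the set of values that remain safe when $t$ of $n$ reports may be false (Mendes and Herlihy, 2013; Vaidya and Garg, 2013). The corollary says that a safe value can be chosen continuously if and only if $n>2^dt$.

For quota games there is an explicit continuous selection. Given a list of $r$ points and a unit vector $u$, define a \textit{round} as follows. Sort the points by the value of $\langle u,\cdot\rangle$, breaking ties by position in the list. Let $\mu$ be the median value, averaging the two middle values if $r$ is even. For $l=1,\dots,\lceil r/2\rceil$, replace the $l$-th and $(r+1-l)$-th points by the point of value $\mu$ on the segment between them, taking the midpoint if both have value $\mu$. Starting from $x$, perform one round for each vector of an orthonormal basis $U$. The remaining points then coincide. Call their common location $c_U(x)$.

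\begin{prop}\label{explicit}
The average of $c_U(x)$ over a uniformly random orthonormal basis $U$ is a continuous, anonymous, and Euclidean neutral function of $x$. Its depth is at least $\lceil n/2^d\rceil$.
\end{prop}

\subsection{Strategyproofness}

Suppose that an agent's loss is the Hausdorff distance from her standard to the community's. If individual standards lie in a ball of radius $R$, then under the rule of Theorem~\ref{main}(a) no misreport lowers her loss by more than $2R\gamma/m$. In a large community that overrules a fixed share smaller than $2^{-d}$, this gain is of order $1/n$.

One may instead bound the gain in proportional terms, as El-Mhamdi et al.\ (2023) do in their study of the geometric median.

\begin{description}
\item[Bounded manipulability:] There is a finite $\kappa$ such that, for all $S$, $i$, and $S_i'$,
\[ \Delta(S_i,f(S))\leq\kappa\,\Delta(S_i,f(S_i',S_{-i})). \]
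\end{description}

The case $\kappa=1$ is strategyproofness. The next result does not assume continuity.

\begin{prop}\label{manip}
If a rule satisfies responsiveness, decisiveness, and bounded manipulability, then $\nu>2^d$.
\end{prop}

\section{Conclusion}

On a line, a community can overrule any minority and still have a stable standard. In $d$ dimensions it can do so only for groups smaller than a $2^{-d}$ share, and for those groups it always can. Larger groups can be overruled stably only up to an error, whose order I have determined.

Several questions remain. I have not estimated the constant $\gamma$. I have not described all stable rules, only the most tolerant ones. And I do not know whether the condition in Proposition~\ref{manip} is sufficient.

\section*{Appendix}

I use the following result of Fefferman and Shvartsman (2018, Theorem 1.2, with target space $\R^d$).

\begin{FS}
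For each $d$ there is a constant $\gamma\geq1$ with the following property. Let $(X,\rho)$ be a pseudometric space, let $\Gamma:X\to\Sigma$, and let $\lambda>0$. If the restriction of $\Gamma$ to every set of at most $2^d$ points has a $\lambda$-Lipschitz selection, then $\Gamma$ has a $\gamma\lambda$-Lipschitz selection.
\end{FS}

\subsection*{Splitting a coalition}

Let $E$ be a linear subspace of $\R^d$ and let $h>0$. A triple $(S,G,\varphi)$, consisting of a profile, a coalition, and an affine function, is an \textit{$(E,h)$-cut} if:
\begin{itemize}
\item every $S_i$ lies in $E$, and the gradient of $\varphi$ lies in $E$ and has norm at most $2$;
\item $\varphi\leq0$ on $S_i$ for $i\notin G$, and $\varphi\leq2h$ on $S_i$ for $i\in G$.
\end{itemize}

\begin{lem}\label{split}
Let $(S,G,\varphi)$ be an $(E,h)$-cut. Let $E'$ be a subspace of dimension $j\geq1$ orthogonal to $E$, and let the unit vectors $v_0,\dots,v_j$ be the vertices of a regular simplex in $E'$ centered at the origin. Partition $G$ into possibly empty sets $G_0,\dots,G_j$, and let $0<\delta\leq h$. Define $T_i=S_i+\delta v_a$ for $i\in G_a$, and $T_i=S_i$ for $i\notin G$. Then for every $y\in\R^d$ there are $a$ and $\psi$ such that $(T,G_a,\psi)$ is an $(E\oplus E',\delta)$-cut and
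\[ \psi(y)\geq\frac{\delta}{2dh}\,\varphi(y). \]
\end{lem}

\begin{proof}
The $v_a$ sum to zero, so $\langle y,v_a\rangle\geq0$ for some $a$. Let $\psi=\langle\cdot,v_a\rangle+\frac{\delta}{2dh}\varphi$. The inequality for $\psi(y)$ holds, and the gradient of $\psi$ lies in $E\oplus E'$ and has norm at most $2$. Translations along $E'$ do not change $\varphi$. For $i\notin G$, the first term of $\psi$ vanishes on $T_i$, so $\psi\leq0$ there. For $i\in G_b$ with $b\neq a$, we have $\langle v_b,v_a\rangle=-1/j$, so $\psi\leq-\delta/j+\delta/d\leq0$ on $T_i$. For $i\in G_a$, we have $\psi\leq\delta+\delta/d\leq2\delta$ on $T_i$.
\end{proof}

Let $\R^s$ be the span of the first $s$ coordinate vectors $e_1,\dots,e_s$. Given a responsive and decisive rule $f$, call a coalition $G$ \textit{$s$-pivotal} if $f(S)\not\subseteq\conv S_{N\setminus G}$ for some profile $S$ of standards in $\R^s$. The hull of the empty set is empty, so $N$ is $0$-pivotal. By \eqref{hull}, a pivotal coalition meets every winning coalition.

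\begin{lem}\label{halve}
Let $f$ be responsive and decisive, and let it satisfy either continuity or bounded manipulability. If $s<d$ and an $s$-pivotal coalition $G$ is partitioned into $G_0$ and $G_1$, then $G_0$ or $G_1$ is $(s+1)$-pivotal.
\end{lem}

\begin{proof}
Take a profile $S$ in $\R^s$ and a point $y\in K\setminus\conv S_{N\setminus G}$, where $K=f(S)$. By \eqref{hull}, $K\subseteq\R^s$. Separation within $\R^s$ gives an affine $\varphi$ with $\varphi(y)>0$ such that $(S,G,\varphi)$ is an $(\R^s,h)$-cut for all large $h$. (If $G=N$, take $\varphi\equiv1$.)

In the case of bounded manipulability, first replace $S_i$ by $K$ for each $i\in G$, one agent at a time. The outcome remains $K$, because an agent whose standard is $K$ could obtain a loss of zero by making her old report. The new profile, still called $S$, is again a cut for large $h$.

Let $T^\delta$ be the profile of Lemma~\ref{split} with $E'$ the span of $e_{s+1}$. I claim that $f(T^\delta)\to K$ as $\delta\to0$. Under continuity this is immediate. Under bounded manipulability, move the members of $G$ from $K$ to $T_i^\delta$ one at a time. If the move by agent $i$ changes the outcome from $K'$ to $K''$, then
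\[ \Delta(K,K'')\leq\delta+\Delta(T_i^\delta,K'')\leq\delta+\kappa\Delta(T_i^\delta,K')\leq\delta+\kappa\bigl(\delta+\Delta(K,K')\bigr). \]
There are at most $n$ moves, so the claim follows.

For small $\delta$ there is therefore $y'\in f(T^\delta)$ with $\varphi(y')>0$. Lemma~\ref{split} gives $a$ and $\psi$ with $\psi(y')>0$ and $\psi\leq0$ on $T_i^\delta$ for all $i\notin G_a$. Hence $G_a$ is $(s+1)$-pivotal.
\end{proof}

I will use the following \textit{labeling}. Let $(A_q)_{q\in Q}$ be winning coalitions, not necessarily distinct, indexed by a set of strings. Give each agent $i\notin\bigcap_qA_q$ a label $q$ such that $i\notin A_q$. For a string $w$, let $G_w$ be the set of agents whose label begins with $w$. Then $G_q\cap A_q=\varnothing$ for every $q\in Q$.

\subsection*{From points to standards}

\begin{lem}\label{lift}
Let $c$ be a continuous $\R^d$-valued map on $(\R^d)^N$ or on $B^N$, and suppose that $\dist(c(x),\conv x_A)\leq\varepsilon$ for all $x$ and all $A\in\W$. Then
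\[ f_c(S)=\conv\{c(x):x_i\in S_i\text{ for all }i\} \]
defines a responsive and continuous rule with error at most $\varepsilon$. If $c$ is $\lambda$-Lipschitz with respect to $\rho_p$, then $f_c$ is $(\lambda,p)$-stable.
\end{lem}

\begin{proof}
The set $f_c(S)$ is compact, and responsiveness is clear. For $x\in\prod_iS_i$ there is $x'\in\prod_iT_i$ with $|x_i-x_i'|\leq\Delta(S_i,T_i)$ for all $i$. This gives stability when $c$ is Lipschitz. It gives continuity in general, since $c$ is uniformly continuous on compact sets.

Suppose that all members of $A\in\W$ hold $K$. Each $c(x)$ is within $\varepsilon$ of $K$, so $f_c(S)\subseteq K+\varepsilon B$. For $y\in K$, choosing $x_i=y$ for all $i\in A$ gives $|c(x)-y|\leq\varepsilon$. Thus $\Delta(f_c(S),K)\leq\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} and Proposition~\ref{manip}]
\textbf{Step 1: Necessity.} Let $\nu\leq2^d$, and let $f$ be as in Lemma~\ref{halve}. Choose winning coalitions $(A_q)_{q\in\{0,1\}^d}$ with empty intersection, and label the agents. The coalition $N$ is $0$-pivotal, and each $G_w$ with $w$ of length less than $d$ is partitioned into $G_{w0}$ and $G_{w1}$. Applying Lemma~\ref{halve} $d$ times yields $q\in\{0,1\}^d$ such that $G_q$ is pivotal. But $G_q$ is disjoint from $A_q$, a contradiction. This proves Proposition~\ref{manip} and the ``only if'' part of the theorem.

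\textbf{Step 2: A Lipschitz core selection.} Let $\nu>2^d$. On $X=(\R^d)^N\times\W$, define
\[ \rho\bigl((x,A),(x',A')\bigr)=\rho_m(x,x'),\qquad\Gamma(x,A)=\conv x_A. \]
Given at most $2^d$ elements of $X$, there is a set $I$ of $m$ agents that is contained in all of their coalitions. On these elements, $(x,A)\mapsto\frac1m\sum_{i\in I}x_i$ is a $1$-Lipschitz selection of $\Gamma$. By the Finiteness Principle, $\Gamma$ has a $\gamma$-Lipschitz selection $c$. The elements $(x,A)$ and $(x,A')$ are at distance zero, so $c$ depends only on $x$. Hence $c(x)\in\conv x_A$ for every $A\in\W$. By Lemma~\ref{lift} with $\varepsilon=0$, the rule $f_c$ is responsive, decisive, and $(\gamma,m)$-stable.

\textbf{Step 3: The most tolerant rule.} For $\lambda\geq\gamma$ and $p\leq m$, let $\mathcal F$ be the class of responsive, decisive, $(\lambda,p)$-stable rules. It contains $f_c$, because $\rho_m\leq\rho_p$. Let $f^*(S)$ be the closed convex hull of $\bigcup_{f\in\mathcal F}f(S)$, which is bounded by \eqref{hull}. The rule $f^*$ is responsive and decisive. It is also stable, since the inclusions $f(S)\subseteq f(T)+\lambda\rho_p(S,T)B$ pass to closed convex hulls of unions. So $f^*$ is the greatest element of $\mathcal F$.

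The class $\mathcal F$ is invariant under conjugation by similarities and under permutations that preserve $\W$. These operations preserve inclusion, so they fix $f^*$. Thus $f^*$ is neutral and anonymous. Taking $\lambda=\gamma$ and $p=m$ proves (a).

\textbf{Step 4: Sensitivity.} Suppose that a responsive and decisive rule $f$ has sensitivity $\eta<1/m$. Then $f$ is continuous. Choose winning coalitions $(A_q)_{q\in\{0,1\}^d}$ whose intersection $I$ has $m$ members, and label the other agents. Let the members of $G_0$ hold $\{0\}$ and those of $G_1$ hold $\{e_1\}$. Complete the profile to $S^0$ by giving $\{0\}$ to all members of $I$, and to $S^1$ by giving them $\{e_1\}$.

Since $\Delta(f(S^0),f(S^1))\leq m\eta<1$, either $f(S^0)\neq\{0\}$ or $f(S^1)\neq\{e_1\}$. In the first case $G_1$ is $1$-pivotal, and in the second $G_0$ is. Applying Lemma~\ref{halve} another $d-1$ times produces the contradiction of Step 1. This proves (b).
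\end{proof}

\begin{proof}[Proof of Corollary~\ref{open}]
Let $\nu>2^d$, and suppose that $S_i\supseteq z_i+rB$ for all $i$. By responsiveness and neutrality, $f^*(S)\supseteq f^*(z_1+v,\dots,z_n+v)=f^*(z)+v$ for every $v\in rB$. So $f^*$ maps full profiles to full standards.

Conversely, full standards are dense in the complete space $\Sigma$. A rule on full profiles that is uniformly continuous on bounded sets therefore has a continuous extension to $\Sigma^N$, given by $\lim_{r\downarrow0}f(S_1+rB,\dots,S_n+rB)$. This formula preserves responsiveness and decisiveness, so Theorem~\ref{main} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{core}]
Sufficiency is Step 2 above. Conversely, a continuous core selection $c$ yields a responsive, decisive, and continuous rule $f_c$, so $\nu>2^d$. Finally, $n>2^dt$ if and only if $t+1\leq\lceil n/2^d\rceil$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{affine}]
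If agent $i$ belongs to every winning coalition, take $f(S)=S_i$. Conversely, let $f$ satisfy the four axioms. Every linear map $\pi$ of $\R^d$ to itself is a limit of invertible ones, so $f(\pi S)=\pi f(S)$ by continuity.

If $G$ is $2$-pivotal at $S$, separation gives a linear $\pi:\R^d\to\R^1$ such that $\pi f(S)\not\subseteq\pi(\conv S_{N\setminus G})$. So $G$ is $1$-pivotal. Together with Lemma~\ref{halve}, this shows that every $1$-pivotal coalition with at least two members has a $1$-pivotal proper subset. Since $N$ is $1$-pivotal and $\varnothing$ is not, some singleton is $1$-pivotal. Its member belongs to every winning coalition.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{explicit}]
After $d$ rounds there are $\lceil n/2^d\rceil$ coincident points, and they are convex combinations of the ideal points of pairwise disjoint groups. A closed halfspace containing $c_U(x)$ contains a member of each group. So $c_U(x)$ has the stated depth. The points of at least a given depth form a compact convex set, so the average has this depth too.

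Call a round \textit{regular} if distinct points of its list have distinct values. After $s$ rounds, the list depends only on $x$ and the first $s$ basis vectors, and its differences are orthogonal to those vectors. Conditionally on them, the next vector is uniform on the unit sphere of their orthogonal complement. Hence, for fixed $x$, all rounds are regular for almost every $U$.

At a regular list, the output of a round is a continuous function of the input. Indeed, the sorted list is continuous there, because tied points coincide. The median value is continuous. And each segment used either crosses the median hyperplane transversally or is a single point. So $c_U$ is continuous at $x$ for almost every $U$, and the average is continuous at $x$ by dominated convergence. Regular rounds do not depend on the order of the list, which gives anonymity. Neutrality follows from the invariance of the distribution of $U$.
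\end{proof}

\subsection*{Selections on trees}

Consider a finite rooted tree whose root $o$ has level $0$ and whose leaves all have level $k$, where $1\leq k\leq d$. Let $\Lambda$ be the set of leaves, and let $\Lambda_v$ be the set of leaves descending from node $v$. (For a leaf, $\Lambda_v=\{v\}$.) Given vectors $g_a\in\R^d$ for $a\in\Lambda$, define linear maps
\[ g_v(\theta)=\sum_{a\in\Lambda_v}\theta_ag_a,\qquad\theta\in\R^\Lambda. \]
I write $\|\theta\|$ for the Euclidean norm and $\mathbf1$ for the vector of ones. The next lemma is the source of the numbers $P_k(d)$.

\begin{lem}\label{two}
There is a constant $C_0$, depending only on $d$, with the following property. Suppose that $P_k(d)<|\Lambda|\leq2^d$. Let $0<M_1\leq\dots\leq M_k$, and write $M_v=M_\ell$ when $v$ has level $\ell$. If $|g_v(\mathbf1)|\leq M_v$ for all $v\neq o$, then there is a two-dimensional subspace of $\R^\Lambda$ on which $g_o(\theta)=0$ and $|g_v(\theta)|\leq C_0M_v\|\theta\|$ for all $v\neq o$.
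\end{lem}

\begin{proof}
Suppose not. There are finitely many trees to consider, so there is a sequence of instances on one tree in which the $N'$-th instance violates the conclusion for $C_0=N'$. All objects below depend on the position in this sequence. The symbols $O(\cdot)$ and $o(\cdot)$ refer to the sequence and are uniform over the subspace in question. I pass to subsequences finitely many times, in particular to make all dimensions constant.

For $v\neq o$, let $H_v(\theta)$ be the maximum of $|g_x(\theta)|/M_x$ over $x=v$ and the descendants $x$ of $v$. Regard $\R^{\Lambda_v}$ as a coordinate subspace of $\R^\Lambda$. A subspace of $\R^{\Lambda_v}$ is \textit{tame at $v$} if $H_v(\theta)=O(\|\theta\|)$ on it. It is \textit{correcting at $v$} if, on it,
\[ \|z\|=o\bigl(|g_v(z)|/M_v\bigr)\quad\text{and}\quad H_v(z)=O\bigl(|g_v(z)|/M_v\bigr). \]
The map $g_v$ is injective on a correcting subspace. The indicator vector of $\Lambda_v$ spans a tame subspace, by hypothesis.

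I show by induction on $h$ that each node $v\neq o$ of level $k-h$ has a tame subspace $V_v$ and a correcting subspace $Z_v$ such that
\begin{equation}\label{count}
|\Lambda_v|\leq\dim V_v\cdot P_h(\dim Z_v).
\end{equation}
For a leaf, take $V_v=\R^{\Lambda_v}$ and $Z_v=\{0\}$.

\textbf{Step 1: Combining the children.} Let $v$ be a node of level $k-h$ with $h\geq1$, possibly the root, and suppose that the claim holds for its children $w$. They have a common bound $M_w=M'$. Let $U=\bigoplus_wV_w$ and $\alpha=\dim U$. Let $Z$ be one of the spaces $Z_w$ of largest dimension, let $e=\dim Z$, and let $E=g_v(Z)$. Then $\dim E=e$, and summing \eqref{count} over the children gives
\begin{equation}\label{sum}
|\Lambda_v|\leq\alpha P_{h-1}(e).
\end{equation}

For $\theta\in U$, let $z(\theta)\in Z$ be the vector such that $g_v(z(\theta))$ is the orthogonal projection of $g_v(\theta)$ onto $E$. By tameness, $|g_v(z(\theta))|\leq|g_v(\theta)|=O(M'\|\theta\|)$. As $Z$ is correcting, $\|z(\theta)\|=o(\|\theta\|)$ and $H_w(z(\theta))=O(\|\theta\|)$ for every child $w$. Far enough along the sequence, $\|\theta-z(\theta)\|\geq\|\theta\|/2$. The space $U'=\{\theta-z(\theta):\theta\in U\}$ therefore satisfies
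\begin{equation}\label{prime}
\dim U'=\alpha,\qquad g_v(U')\perp E,\qquad H_w(\theta)=O(\|\theta\|)\text{ on }U'\text{ for every child }w.
\end{equation}

\textbf{Step 2: A node other than the root.} Let $v\neq o$. Take a singular value decomposition of $g_v$ restricted to $U'$. Pass to a subsequence along which each singular value, divided by $M_v$, is either bounded or tends to infinity. Let $Y$ be the span of the right singular vectors of the second kind, and let $j=\dim Y$.

The orthogonal complement of $Y$ in $U'$ is tame at $v$ and has dimension $\alpha-j$. There is also a tame line. So one can choose a tame $V_v$ with $\dim V_v\geq\max\{1,\alpha-j\}$, and then $\alpha\leq(1+j)\dim V_v$.

The space $Y$ is correcting at $v$, by its definition and \eqref{prime}. The space $Z$ is correcting at $v$, because it is correcting at a child and $M_v\leq M'$. Their images under $g_v$ are orthogonal. So for $z\in Z$ and $y\in Y$, both $|g_v(z)|$ and $|g_v(y)|$ are at most $|g_v(z+y)|$. It follows that $Z_v=Z+Y$ is correcting at $v$ and has dimension $e+j$. By \eqref{sum},
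\[ |\Lambda_v|\leq\dim V_v\cdot(1+j)P_{h-1}(e)\leq\dim V_v\cdot P_h(e+j). \]
This completes the induction.

\textbf{Step 3: The root.} Apply Step 1 with $v=o$. Since $|\Lambda|>P_k(d)\geq(d-e+1)P_{k-1}(e)$, inequality \eqref{sum} gives $\alpha\geq d-e+2$. By \eqref{prime}, $g_o$ maps $U'$ into a space of dimension $d-e$. Its kernel in $U'$ thus has dimension at least two. By \eqref{prime} again, any plane in this kernel satisfies the conclusion of the lemma with a constant that is bounded along the sequence. This is a contradiction.
\end{proof}

Now let $r_1\geq\dots\geq r_k>0$, and write $r_v=r_\ell$ when $v$ has level $\ell$. Assign a set $\Gamma(a)\in\Sigma$ to each leaf. A set of leaves $\Lambda'$ is \textit{$\lambda$-feasible} if one can assign a point $y_v\in\R^d$ to every node so that $y_a\in\Gamma(a)$ for all $a\in\Lambda'$, and so that each $y_v$ with $v\neq o$ is within $\lambda r_v$ of the point assigned to its parent.

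\begin{lem}\label{tree}
If $|\Lambda|\leq2^d$ and every set of at most $P_k(d)$ leaves is $1$-feasible, then $\Lambda$ is $C_2$-feasible, where $C_2$ depends only on $d$.
\end{lem}

\begin{proof}
Let $C_1=1+d4^dC_0$. It is enough to show that if $|\Lambda'|>P_k(d)$ and all proper subsets of $\Lambda'$ are $\lambda$-feasible, then $\Lambda'$ is $C_1\lambda$-feasible. Induction then gives the lemma with $C_2=C_1^{2^d}$. After rescaling the $r_\ell$ and deleting the nodes with no descendant leaf in $\Lambda'$, I may assume that $\lambda=1$ and $\Lambda'=\Lambda$.

Let $b_a(g)=\max_{y\in\Gamma(a)}\langle g,y\rangle$. For any vectors $g_a$ and any assignment of points to nodes,
\begin{equation}\label{parts}
\sum_{a\in\Lambda}\langle g_a,y_a\rangle=\langle g_o(\mathbf1),y_o\rangle+\sum_{v\neq o}\langle g_v(\mathbf1),y_v-y_{\mathrm{parent}(v)}\rangle.
\end{equation}

Suppose that $\Lambda$ is not $C_1$-feasible. The tuples $(y_a)_{a\in\Lambda}$ that extend to the whole tree within the bounds $C_1r_v$ form the sum of a subspace and a compact convex set. This closed convex set is disjoint from the compact convex set $\prod_a\Gamma(a)$. By strict separation and \eqref{parts}, there are vectors $g_a$, not all zero, such that
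\[ g_o(\mathbf1)=0,\qquad\sum_ab_a(g_a)<-C_1\sum_{v\neq o}r_v|g_v(\mathbf1)|. \]
Normalize them so that $\sum_{v\neq o}r_v|g_v(\mathbf1)|=1$. Lemma~\ref{two} then applies with $M_\ell=1/r_\ell$.

The plane that it provides contains a vector $\theta\neq0$ with $\sum_a\theta_ab_a(g_a)=0$. Multiply $\theta$ by a scalar so that $\max_a|\theta_a|=1$ and $\theta_{a^*}=1$ for some leaf $a^*$. Put $g_a'=(1-\theta_a)g_a$. These are non-negative multiples of the $g_a$, and $g'_{a^*}=0$. The tree has at most $d2^d$ nodes other than the root, and $\|\theta\|\leq2^d$. Therefore
\[ g_o'(\mathbf1)=0,\qquad\sum_ab_a(g_a')=\sum_ab_a(g_a)<-C_1,\qquad\sum_{v\neq o}r_v|g_v'(\mathbf1)|\leq1+d4^dC_0=C_1. \]
Take points that witness the $1$-feasibility of $\Lambda\setminus\{a^*\}$, and apply \eqref{parts} to $g'$. The left side is at most $\sum_ab_a(g_a')<-C_1$, while the right side is at least $-C_1$. This is a contradiction.
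\end{proof}

\begin{proof}[Proof of Theorem~\ref{approx}]
It suffices to treat the case $|X|\leq2^d$. The general case then follows by applying the Finiteness Principle to the map $a\mapsto\Gamma(a)+CL^{-k}B$, with $\lambda=CL$.

For $\ell=0,\dots,k-1$, let the \textit{classes of level $\ell$} be the connected components of the graph on $X$ that joins two points when their distance is at most $L^{-(\ell+1)}$. Let the classes of level $k$ be the singletons. These partitions are nested, so each class of level $0$ is the root of a tree. Put $r_\ell=2^dL^{-\ell}$. A class of level $\ell<k$ has diameter at most $r_{\ell+1}$.

In each tree, any set $\Lambda'$ of at most $P_k(d)$ leaves is $1$-feasible. To see this, take a $1$-Lipschitz selection on $\Lambda'$. Assign to each class that meets $\Lambda'$ the value of the selection at some point of the intersection, and assign to every other class the point of its parent. Lemma~\ref{tree} now gives points $y_v$ that witness the $C_2$-feasibility of all the leaves.

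Define $c(a)=y_v$, where $v$ is the class of level $k-1$ that contains $a$. Then $\dist(c(a),\Gamma(a))\leq C_2r_k=2^dC_2L^{-k}$. To bound $|c(a)-c(a')|$, there are three cases.
\begin{itemize}
\item If $a$ and $a'$ share a class of level $k-1$, then $c(a)=c(a')$.
\item If the last level at which they share a class is $\ell\leq k-2$, then $\rho(a,a')>L^{-(\ell+2)}$. Hence $|c(a)-c(a')|\leq2kC_2r_{\ell+1}\leq2^{d+1}dC_2L\rho(a,a')$.
\item If they lie in different trees, then $L\rho(a,a')>1$. Since the sets $\Gamma(\cdot)$ lie in $B$, we have $|c(a)-c(a')|\leq(2+2^{d+1}C_2)L\rho(a,a')$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rate}]
\textbf{Step 1: The upper bound.} The constant rule $\{0\}$ has error at most $1$. This suffices when $k=0$, and also when $L$ is bounded by a constant depending on $d$.

Otherwise, take $X=B^N\times\W$, with $\rho((x,A),(x',A'))=\rho_1(x,x')$ and $\Gamma(x,A)=\conv x_A$. Since $\nu>P_k(d)$, the coalitions of any $P_k(d)$ elements of $X$ have a common member $i$. On those elements, $(x,A)\mapsto x_i$ is a $1$-Lipschitz selection. Apply Theorem~\ref{approx} with $L/C$ in place of $L$. This gives an $L$-Lipschitz map $c$, which necessarily depends only on $x$, such that $\dist(c(x),\conv x_A)\leq C^{k+1}L^{-k}$ for all $A\in\W$. Lemma~\ref{lift} turns $c$ into the required rule.

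\textbf{Step 2: The lower bound.} Let $f$ be responsive and $(L,1)$-stable, with error $\varepsilon$. Choose positive integers $j_1,\dots,j_{k+1}$ with sum at most $d$ and $\prod_s(j_s+1)\geq\nu$. Choose mutually orthogonal subspaces $E_1,\dots,E_{k+1}$ of these dimensions. Choose winning coalitions with empty intersection, indexed by $Q=\prod_s\{0,\dots,j_s\}$, and label the agents. Put
\[ \beta_s=(4d)^{-s},\qquad\delta_0=1,\qquad\delta_1=\tfrac12,\qquad\delta_{s+1}=\frac{\beta_s\delta_s}{4L}\quad(s\geq1). \]

For $s=0,\dots,k+1$, I construct a string $w$ of length $s$, an $(E_1\oplus\dots\oplus E_s,\delta_s)$-cut $(S^s,G_w,\varphi_s)$, and a point $y_s\in f(S^s)$ with
\[ \varphi_s(y_s)\geq\beta_s\delta_s. \]
For $s=0$, let every standard be $\{0\}$, let $G_w=N$, let $\varphi_0\equiv1$, and take any $y_0\in f(S^0)$.

Given stage $s\leq k$, let $S^{s+1}$ be the profile of Lemma~\ref{split} with $E'=E_{s+1}$, $\delta=\delta_{s+1}$, and the partition of $G_w$ by the next entry of the label. All standards remain in $B$, because $\sum_{s\geq1}\delta_s<1$. By stability, there is $y_{s+1}\in f(S^{s+1})$ within $L\delta_{s+1}$ of $y_s$. Then $\varphi_s(y_{s+1})\geq\beta_s\delta_s/2$. For $s=0$ this holds because $\varphi_0$ is constant, and for $s\geq1$ because $\varphi_s$ is $2$-Lipschitz. Lemma~\ref{split}, applied to $y_{s+1}$, supplies the next cut, with
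\[ \varphi_{s+1}(y_{s+1})\geq\frac{\delta_{s+1}}{2d\delta_s}\cdot\frac{\beta_s\delta_s}{2}=\beta_{s+1}\delta_{s+1}. \]

At the last stage, $w$ is a label $q\in Q$. Since $G_q$ is disjoint from $A_q$, we have $\varphi_{k+1}\leq0$ on $K=\conv S^{k+1}_{A_q}$. Enlarging the standards of the members of $A_q$ to $K$ shows, by responsiveness, that $f(S^{k+1})\subseteq K+\varepsilon B$. Hence
\[ 2\varepsilon\geq\varphi_{k+1}(y_{k+1})\geq\beta_{k+1}\delta_{k+1}=\frac{\beta_1\cdots\beta_{k+1}}{2\cdot4^k}\,L^{-k}.\qedhere \]
\end{proof}

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Chichilnisky, G. (1980): ``Social Choice and the Topology of Spaces of Preferences,'' \textit{Advances in Mathematics}, 37.
\item Durocher, S. and D. Kirkpatrick (2009): ``The Projection Median of a Set of Points,'' \textit{Computational Geometry}, 42.
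\item El-Mhamdi, E.-M., S. Farhadkhani, R. Guerraoui, and L.-N. Hoang (2023): ``On the Strategyproofness of the Geometric Median,'' \textit{Proceedings of AISTATS}; arXiv:2106.02394.
\item Fefferman, C. and P. Shvartsman (2018): ``Sharp Finiteness Principles for Lipschitz Selections,'' \textit{Geometric and Functional Analysis}, 28; arXiv:1801.00325.
\item Gardner, R. J., D. Hug, and W. Weil (2013): ``Operations between Sets in Geometry,'' \textit{Journal of the European Mathematical Society}, 15.
\item Greenberg, J. (1979): ``Consistent Majority Rules over Compact Sets of Alternatives,'' \textit{Econometrica}, 47.
\item Mendes, H. and M. Herlihy (2013): ``Multidimensional Approximate Agreement in Byzantine Asynchronous Systems,'' \textit{Proceedings of STOC}.
\item Miller, A. D. (2025): ``The Limits of Tolerance,'' arXiv:2501.00578.
\item Mulzer, W. and D. Werner (2013): ``Approximating Tverberg Points in Linear Time for Any Fixed Dimension,'' \textit{Discrete \& Computational Geometry}, 50; arXiv:1107.0104.
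\item Nakamura, K. (1979): ``The Vetoers in a Simple Game with Ordinal Preferences,'' \textit{International Journal of Game Theory}, 8.
\item Rado, R. (1946): ``A Theorem on General Measure,'' \textit{Journal of the London Mathematical Society}, 21.
\item Saari, D. G. (1997): ``The Generic Existence of a Core for $q$-Rules,'' \textit{Economic Theory}, 9.
\item Schofield, N. (1984): ``Social Equilibrium and Cycles on Compact Sets,'' \textit{Journal of Economic Theory}, 33.
\item Shvartsman, P. (2002): ``Lipschitz Selections of Set-Valued Mappings and Helly's Theorem,'' \textit{Journal of Geometric Analysis}, 12.
\item Strnad, J. (1985): ``The Structure of Continuous-Valued Neutral Monotonic Social Functions,'' \textit{Social Choice and Welfare}, 2.
\item Vaidya, N. H. and V. K. Garg (2013): ``Byzantine Vector Consensus in Complete Graphs,'' \textit{Proceedings of PODC}.
\item Yu, H. (2026): ``Strategy-Proof Voting Schemes under Single-Peaked Preferences over Intervals,'' arXiv:2610.08435.
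\end{list}

\end{document}
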